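\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\W}{\mathbb W}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\ba}{\mathbf a}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Hs}{\mathsf H}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\cpol}{C_{\mathrm{Pol}}}

\title{Fully nonlinear path-dependent equations in infinite dimension:\\ a sharp comparison principle}
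\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cosso, Federico, Gozzi, Rosestolato and Touzi proved well-posedness in the viscosity sense for path-dependent PDEs on a Hilbert space whose nonlinearity involves the unknown but none of its derivatives. With their notion of solution, we prove existence, uniqueness and comparison for fully nonlinear equations, which may be degenerate and nonconvex. The semigroup is arbitrary, the coefficients are Lipschitz for the supremum norm, and the controlled diffusion need not be Hilbert--Schmidt. The only structural hypothesis is a tail condition on the noise, uniform in the control. It holds automatically for semilinear equations and for compact semigroups. We show that it is necessary as well as sufficient for comparison to hold for every nonlinearity. Without it, even a Markovian Bellman equation with constant coefficients can have a continuum of solutions.
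\end{abstract}

\noindent\emph{MSC:} 35D40, 35R15, 49L25, 60H15.\\
\emph{Keywords:} viscosity solutions, path-dependent PDEs, Bellman--Isaacs equations, cylindrical noise.

\section{Introduction}

Let $H$ and $K$ be real separable Hilbert spaces, let $T>0$, and equip $\Lambda:=[0,T]\times C([0,T];H)$ with the pseudometric
\[
\mathbf d_\infty\big((t,\x),(s,\y)\big):=|t-s|+|\x_{\cdot\wedge t}-\y_{\cdot\wedge s}|_\infty .
\]
Let $A$ generate a strongly continuous semigroup on $H$, let $U$ be a Polish space, and let $b\colon\Lambda\times U\to H$ and $\sigma\colon\Lambda\times U\to L(K;H)$. Each $a\in U$ determines the formal operator
\[
\Lc^au=\partial_tu+\langle A\x_t+b(t,\x,a),\partial_\x u\rangle+\tfrac12\tr\big[\sigma\sigma^*(t,\x,a)\,\partial^2_{\x\x}u\big].
\]
We study the path-dependent PDE (PPDE)
\begin{equation}\label{PPDE}
-G\big(t,\x,u,(\Lc^au)_{a\in U}\big)=0,\qquad (t,\x)\in\Lambda,\ t<T,
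\end{equation}
with terminal condition $u(T,\cdot)=\xi$. In its last argument, $G$ is nondecreasing and commutes with the addition of constants. The model case is the Isaacs equation, where $U=U_1\times U_2$:
\begin{equation}\label{Isaacs}
-\inf_{a_2\in U_2}\sup_{a_1\in U_1}\big[\Lc^{a}u+F(t,\x,u,a)\big]=0,\qquad a=(a_1,a_2).
\end{equation}

When $U$ is a single point, \eqref{PPDE} becomes $-\Lc u-F(t,\x,u)=0$. This equation was treated by Cosso, Federico, Gozzi, Rosestolato and Touzi \cite{CFGRT}, who carried over to Hilbert spaces the tangency in mean of \cite{EKTZ}. Their main result, \cite[Th.~4.19]{CFGRT}, gives existence and uniqueness without the $B$-continuity, dissipativity and trace-class hypotheses of the standard theory \cite{Lions,Swiech,FGS}. For the Bellman equation, \cite[Sec.~6]{CFGRT} contains a definition of solution, an existence argument, and a conditional comparison result in which one of the two functions is smooth. Uniqueness is left open there, already for semilinear equations.

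In finite dimension much is now known. For tangency in mean, comparison was proved for semilinear equations in \cite{RTZ1}, and for degenerate fully nonlinear equations in \cite{RTZ2} under an $L^p$-type continuity in the path; see also \cite{ETZ,RR}. For pointwise tangency and the supremum norm, Bellman equations are treated in \cite{Zhou,CGRR} and Isaacs equations in \cite{TZ3}. In infinite dimension, first-order equations and games are studied in \cite{BGK}. The strongest second-order results we know are those of Zhou \cite{ZhouH} and of Tang and Zhou \cite{TZ1,TZ2}. They prove uniqueness for Bellman equations without $B$-continuity, using a pointwise notion of solution. Their diffusion coefficient is Hilbert--Schmidt, and their proofs rest on an It\^o inequality for the norm of the state, valid for contraction semigroups. Space-time white noise, which \cite{CFGRT} allows, is thus excluded.

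We keep the definition of solution and the bounds on the coefficients of \cite[Sec.~6]{CFGRT}. Let $Q_n$ be the projection of $H$ onto the orthogonal complement of the first $n$ vectors of an orthonormal basis. Everything turns on the \emph{tail condition}
\begin{equation}\label{tail}
\lim_{n\to\infty}\ \sup_{a\in U}\big|Q_n\,e^{sA}\sigma(t,\x,a)\big|_{L_2(K;H)}=0\qquad\text{for all } s>0,\ (t,\x)\in\Lambda .
\end{equation}
Under the regularity hypotheses of Subsection~\ref{ss:def}, our results are the following.
\begin{enumerate}[(a)]
\item If \eqref{tail} holds, then comparison holds for semicontinuous sub- and supersolutions of \eqref{PPDE} with polynomial growth (Theorem~\ref{th:comp}).
\item A continuous solution exists, whether or not \eqref{tail} holds (Proposition~\ref{pr:exist}). Under \eqref{tail} the problem is therefore well posed (Theorem~\ref{th:main}, the main result).
\item If \eqref{tail} fails, then comparison fails for some admissible $G$ (Theorem~\ref{th:nec}).
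\item Convexity cannot replace \eqref{tail}: there is a Bellman equation satisfying Assumptions~6.1 and~6.4 of \cite{CFGRT}, with constant coefficients, that has infinitely many solutions (Theorem~\ref{th:bellman}).
\end{enumerate}
Condition \eqref{tail} is automatic when $\sigma$ is not controlled, so semilinear equations are covered with no structure condition on the drift. It is also automatic when the semigroup is compact, as for the heat equation with controlled multiplicative white noise. For a single control, our only hypothesis on the data beyond those of \cite[Th.~4.19]{CFGRT} is continuity of $b$ and $\sigma$ in time. It cannot be dropped once there are two controls (Remark~\ref{rem:hyp}).

The proof of (a) starts from a simple fact: tangency in mean allows any supermartingale, smooth or not, as a penalization. We penalize the roughness of the path. The ordering principle of Brezis and Browder \cite{BB} then gives exact maxima over all continuations of a path, with no compactness and no smooth variational principle. The norm of the state is never differentiated. Its place is taken by a gauge function modelled on Kolmogorov's chaining argument.

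Other ingredients are borrowed. The reduction to the finite-dimensional Crandall--Ishii lemma follows Lions \cite{Lions}, and \eqref{tail} is the analogue for mild solutions of the trace condition used there and in \cite[Ch.~3]{FGS}. Maximization forward in time appears in \cite{Zhou,TZ1}, and restriction to H\"older paths in \cite{TZhang}. The proof of (b) is a variant of the stochastic Perron method \cite{BS}.

Section~\ref{s:not} fixes the notation and Section~\ref{s:sde} collects facts on the state equation. Section~\ref{s:ppde} proves (a) and (b). Section~\ref{s:markov} contains the example (d), and Section~\ref{s:nec} proves (c). Two standard arguments are recalled in the Appendix.

\section{Notation}\label{s:not}

We write $\W:=C([0,T];H)$, $\|\x\|_t:=\sup_{s\le t}|\x_s|$ and $S_t:=e^{tA}$. Points of $\Lambda$ at distance zero are identified, so all functions on $\Lambda$ are non-anticipative. We say that $(s,\y)$ \emph{extends} $(t,\x)$, and write $(s,\y)\succeq(t,\x)$, if $s\ge t$ and $\y=\x$ on $[0,t]$. The path $\x^{[t]}$ equals $\x$ on $[0,t]$ and $S_{s-t}\x_t$ at times $s\ge t$.

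A function $u$ on $\Lambda$ has polynomial growth if $|u(t,\x)|\le C(1+\|\x\|_t^q)$ for some $C,q$. The continuous functions with polynomial growth form the space $\cpol(\Lambda)$. We abbreviate upper and lower semicontinuous to usc and lsc.

The Hilbert--Schmidt norm is $|\cdot|_2$. We fix an orthonormal basis $(e_n)$ of $H$, denote by $P_n$ the orthogonal projection onto the span of $e_1,\dots,e_n$, and set $Q_n:=I-P_n$. The space of bounded Borel functions on $U$, with the supremum norm, is $B_b(U)$.

Finally, $W$ is a cylindrical Wiener process in $K$, $(\mathcal F_t)$ is its augmented natural filtration, $\mathcal T$ is the set of $[0,T]$-valued stopping times, and $\Uc$ is the set of predictable $U$-valued processes. The letter $C$ denotes constants that may change from line to line.

\section{Preliminaries on controlled path-dependent SDEs}\label{s:sde}

For $(t,\x)\in\Lambda$ and $\ba\in\Uc$, the state $X=X^{t,\x,\ba}$ equals $\x$ on $[0,t]$ and solves
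\begin{equation}\label{SDE}
X_s=S_{s-t}\x_t+\int_t^sS_{s-r}b(r,X,\ba_r)\,dr+\int_t^sS_{s-r}\sigma(r,X,\ba_r)\,dW_r,\qquad s\in[t,T].
\end{equation}
The following assumption is in force throughout the paper.

\begin{Assumption}\label{A:SDE}
The maps $b$ and $\sigma(\cdot)v$, $v\in K$, are Borel. There are $M>0$ and $\gamma\in[0,1/2)$ such that, for all $s\in(0,2T]$, $t\in[0,T]$, $\x,\y\in\W$ and $a\in U$,
\begin{align*}
|S_sb(t,\x,a)|+|S_s\sigma(t,\x,a)|_2&\le Ms^{-\gamma}(1+\|\x\|_t),\\
|S_s(b(t,\x,a)-b(t,\y,a))|+|S_s(\sigma(t,\x,a)-\sigma(t,\y,a))|_2&\le Ms^{-\gamma}\|\x-\y\|_t.
\end{align*}
\end{Assumption}

This is \cite[Assumption~6.1]{CFGRT}, with the bounds on $b$ relaxed. We set $\vartheta:=(1-2\gamma)/4$. The next two statements are standard; see the Appendix.

\begin{Proposition}\label{pr:SDE}
Equation \eqref{SDE} has a unique continuous solution, and the flow property holds. For every $p\ge1$ and $t\le r\le r+h\le T$, uniformly in $\ba$,
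\begin{gather}
\E|X^{t,\x,\ba}|_\infty^p\le C(1+\|\x\|_t)^p,\qquad \E|X^{t,\x,\ba}-X^{t,\y,\ba}|_\infty^p\le C\|\x-\y\|_t^p,\label{mom}\\
\E\sup_{r\le s\le r+h}|X^{t,\x,\ba}_s-S_{s-r}X^{t,\x,\ba}_r|^p\le Ch^{2\vartheta p}(1+\|\x\|_t)^p.\label{incr}
\end{gather}
The map $(t,\x)\mapsto X^{t,\x,\ba}\in L^p(\Omega;\W)$ is continuous, uniformly in $\ba$.
\end{Proposition}

\begin{Lemma}[Dynamic programming]\label{l:DPP}
Let $\Phi\colon\W\to(-\infty,\infty]$ be lsc, and let $f\colon\Lambda\times U\to\R$ be Borel and continuous in $\x$. Assume that $\Phi^-$ and $f$ have polynomial growth, uniformly in $a$. With $X=X^{t,\x,\ba}$, set
\[
V(t,\x):=\sup_{\ba\in\Uc}\E\Big[\Phi(X)+\int_t^Tf(r,X,\ba_r)\,dr\Big].
\]
Then $V$ is lsc, and the following hold for $s\in[t,T]$.
\begin{enumerate}[(i)]
\item For every $\ba$, $\E[\Phi(X)+\int_s^Tf\,dr\,|\,\mathcal F_s]\le V(s,X)$.
\item Given $\eps>0$, every $\ba$ can be modified after time $s$ so that this conditional expectation is at least $V(s,X)-\eps$ where $V(s,X)<\infty$, and at least $1/\eps$ elsewhere.
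\item $V(t,\x)=\sup_\ba\E[V(s,X)+\int_t^sf\,dr]$. Moreover $V(t,\x)\ge\E[V(\tau,X)+\int_t^\tau f\,dr]$ for all $\ba$ and all $\tau\in\mathcal T$ with $\tau\ge t$.
\end{enumerate}
\end{Lemma}

Given an initial time $t_0<T$, we measure the size and the roughness of a path by
\[
N_t(\x):=1+\|\x\|_t+\sup_{t_0\le r<s\le t}\frac{|\x_s-S_{s-r}\x_r|}{(s-r)^\vartheta}\in[1,\infty],\qquad t\in[t_0,T].
\]
The function $N_T$ is lsc on $\W$.

\begin{Lemma}\label{l:N}
For all $\x\in\W$ and $p\ge1$, $\sup_\ba\E[N_T(X^{t_0,\x,\ba})^p]<\infty$.
\end{Lemma}
\begin{proof}
We may assume $\vartheta p>1$. For $h=2^{-k}(T-t_0)$, let $O_k$ be the supremum of $|X_s-S_{s-r}X_r|$ over $r\in\{t_0,t_0+h,\dots,T\}$ and $s\in[r,(r+2h)\wedge T]$. By \eqref{incr}, $\E O_k^p\le C2^{k-2k\vartheta p}$. If $h/2<s-r\le h$, comparing $X_s$ and $X_r$ with the value at the last grid point before $r$ gives $|X_s-S_{s-r}X_r|\le CO_k$. So the $p$-th power of the supremum in $N_T(X)$ is at most $C\sum_k2^{k\vartheta p}O_k^p$, whose expectation is bounded uniformly in $\ba$.
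\end{proof}

\section{Fully nonlinear path-dependent PDEs in Hilbert spaces}\label{s:ppde}

\subsection{Definition and assumptions}\label{ss:def}

We use the test functions of \cite[Sec.~6.1]{CFGRT}. A function $\varphi\in\cpol(\Lambda)$ belongs to $C^{1,2}_X(\Lambda)$ if, along every $X=X^{t,\x,\ba}$,
\[
d\varphi(s,X)=\alpha(s,X,\ba_s)\,ds+\langle\beta(s,X,\ba_s),dW_s\rangle_K,\qquad s\in[t,T],
\]
where $\alpha,\beta$ are Borel functions with polynomial growth uniformly in $a$, and $\{\alpha(\cdot,\cdot,a)\}_{a\in U}$ is equicontinuous. We write $\Lc^a\varphi(t,\x):=\alpha(t,\x,a)$ and $\Lc\varphi(t,\x):=\alpha(t,\x,\cdot)\in B_b(U)$.

For $t<T$, the class $\underline{\mathcal A}u(t,\x)$ consists of those $\varphi\in C^{1,2}_X(\Lambda)$ for which there is $\Hs\in\mathcal T$, $\Hs>t$, such that
\[
\E\big[(u-\varphi)(\tau\wedge\Hs,X^{t,\x,\ba})\big]\le(u-\varphi)(t,\x)\qquad\text{for all }\ba\in\Uc\text{ and }\tau\in\mathcal T,\ \tau\ge t.
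\]
The class $\overline{\mathcal A}u(t,\x)$ is defined by the opposite inequality.

\begin{Definition}
A \textbf{viscosity subsolution} (resp.\ \textbf{supersolution}) of \eqref{PPDE} is a usc (resp.\ lsc) function $u$ with polynomial growth such that
\[
-G\big(t,\x,u(t,\x),\Lc\varphi(t,\x)\big)\le0\qquad(\text{resp.}\ \ge0)
\]
whenever $t<T$ and $\varphi\in\underline{\mathcal A}u(t,\x)$ (resp.\ $\varphi\in\overline{\mathcal A}u(t,\x)$). A \textbf{viscosity solution} is a function that is both.
\end{Definition}

For Bellman equations and continuous $u$, this is \cite[Def.~6.8]{CFGRT}.

Let $\Hs\in\mathcal T$, $\Hs>t$, and put $\tau_h:=(t+h)\wedge\Hs$. Let $f$ be Borel, with polynomial growth uniformly in $a$, and with $\{f(\cdot,\cdot,a)\}_a$ equicontinuous. Since $\Hs$ does not depend on the control, Proposition~\ref{pr:SDE} gives
\begin{equation}\label{small}
\E\int_t^{\tau_h}f(r,X^{t,\x,\ba},\ba_r)\,dr=\E\int_t^{t+h}f(t,\x,\ba_r)\,dr+o(h)\quad\text{as }h\downarrow0,\text{ uniformly in }\ba .
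\end{equation}

The oscillation of the data near a path $\x$ is measured by
\[
\omega_{R,\delta}(\x):=\sup\big\{|\xi(\x)-\xi(\y)|+|G(t,\x,r,\lambda)-G(t,\y,r,\lambda)|\big\},
\]
where the supremum is over $|\y-\x|_\infty\le\delta$, $t\in[0,T]$, $|r|\le R$ and $\lambda\in B_b(U)$.

\begin{Assumption}\label{A:G}
The functions $G\colon\Lambda\times\R\times B_b(U)\to\R$ and $\xi\colon\W\to\R$ are continuous, and there are $L,q\ge1$ such that:
\begin{enumerate}[(i)]
\item $G(t,\x,r,\lambda)-G(t,\x,r',\lambda')\le\sup_U(\lambda-\lambda')+L|r-r'|$;
\item $|\xi(\x)|+|G(t,\x,0,\lambda)-G(t,0,0,\lambda)|\le L(1+|\x|_\infty^q)$;
\item $\lim_{\delta\downarrow0}\sup_\ba\E[\omega_{R,\delta}(X^{t,\x,\ba})]=0$ for all $R>0$ and $(t,\x)\in\Lambda$.
\end{enumerate}
\end{Assumption}

By (i), $G(t,\x,r,\lambda+c)=G(t,\x,r,\lambda)+c$ for $c\in\R$. The function $\omega_{R,\delta}$ is lsc and has polynomial growth. The function $G^*(t,\x,r,\lambda):=-G(t,\x,-r,-\lambda)$ satisfies the same assumption, and $w$ is a supersolution for $G$ exactly when $-w$ is a subsolution for $G^*$.

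\begin{Assumption}\label{A:N}
\begin{enumerate}[(i)]
\item For each $s>0$, the maps $(S_sb,S_s\sigma)(\cdot,\cdot,a)\colon\Lambda\to H\times L_2(K;H)$, $a\in U$, are equicontinuous.
\item The tail condition \eqref{tail} holds.
\end{enumerate}
\end{Assumption}

\begin{Remark}
(1) Assumption~\ref{A:G}(iii) holds if $G$ and $\xi$ are uniformly continuous in $\x$ for bounded $(\x,r)$, uniformly in $(t,\lambda)$. It also holds if $\{G(\cdot,\cdot,\cdot,\lambda)\}_\lambda$ is equicontinuous and the laws of $X^{t,\x,\ba}$, $\ba\in\Uc$, are tight, because then $\omega_{R,\delta}\to0$ uniformly on compact sets. In particular, the data of \cite[Th.~4.19]{CFGRT} satisfy Assumption~\ref{A:G}.

(2) Condition \eqref{tail} holds if $\sigma$ does not depend on $a$, or if $U$ is compact and $a\mapsto S_s\sigma(t,\x,a)\in L_2(K;H)$ is continuous. It also holds if $S_s$ is compact for $s>0$, since $|Q_nS_s\sigma|_2\le|Q_nS_{s/2}|\,|S_{s/2}\sigma|_2$. An example is the Dirichlet Laplacian on $H=K=L^2(0,1)$, with $\sigma$ a multiplication operator and $\gamma=1/4$.

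(3) Besides \eqref{Isaacs}, the form \eqref{PPDE} covers terms $F(t,\x,u,\sigma^*\partial_\x u,a)$ that are $L$-Lipschitz in the fourth variable. Add a control $\theta\in K$ with $|\theta|\le L+1$ and replace $b$ by $b+\sigma\theta$. This preserves Assumptions~\ref{A:SDE} and~\ref{A:N}. Then replace the bracket in \eqref{Isaacs} by the classical min--max expression
\[
\inf_{\zeta\in K}\sup_{|\theta|\le L+1}\big[\Lc^{a,\theta}u-\langle\theta,\zeta\rangle_K+F(t,\x,u,\zeta,a)\big].
\]
Tangency now refers to the enlarged set of controls. Lipschitz functions of $\partial_\x u$ are handled in the same way, with $\theta\in H$ and drift $b+\theta$.
\end{Remark}

\subsection{Comparison principle}

\begin{Theorem}[Comparison principle]\label{th:comp}
Let Assumptions~\ref{A:SDE}, \ref{A:G} and~\ref{A:N} hold. Let $u$ be a viscosity subsolution and $w$ a viscosity supersolution of \eqref{PPDE}. If $u(T,\cdot)\le\xi\le w(T,\cdot)$, then $u\le w$ on $\Lambda$.
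\end{Theorem}

The proof needs four preliminary results, in which the hypotheses of the theorem are in force. We fix $t_0<T$, enlarge $q$ so that it is a growth exponent for $u$ and $w$, and fix an even integer $p>\max(q,1/\vartheta)$. A \emph{penalization} is a function
\[
\rho(t,\x)=\sup_\ba\E[\Phi(X^{t,\x,\ba})],\qquad t\ge t_0,
\]
where $\Phi$ is lsc and $\Phi\ge\eta N_T^p$ for some $\eta>0$. By Lemma~\ref{l:DPP}, $\rho$ is lsc and
\begin{equation}\label{pen}
\rho(t,\x)\ge\eta N_t(\x)^p,\qquad \E[\rho(\tau,X^{t,\x,\ba})]\le\rho(t,\x)\quad\text{for all }\ba\text{ and }\tau\ge t.
\end{equation}

Let $F$ be a function with values in $[-\infty,\infty)$, defined on the extensions of some point up to a time $t_1$. We call $z$ a \emph{forward maximum} of $F$ if $F(z)>-\infty$ and $F(z')\le F(z)$ for all $z'\succeq z$ in this domain.

\begin{Lemma}\label{l:max}
Let $F$ be usc, with $F(t,\x)\le C-\eta N_t(\x)$ for some $C,\eta>0$, and let $z=(t,\x)$ satisfy $F(z)>-\infty$.
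\begin{enumerate}[(i)]
\item $F$ has a forward maximum $z^*\succeq z$ with $F(z^*)\ge F(z)$.
\item Let $z_j=(t_j,\x^j)\succeq z$ with $t_j\to t$. If $\inf_jF(z_j)>-\infty$, then $z_j\to z$. In every case, $\limsup_jF(z_j)\le F(z)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Put $z_0=z$ and choose $z_{j+1}\succeq z_j$ with
\[
F(z_{j+1})\ge\max\Big\{F(z_j),\ \sup_{z'\succeq z_j}F(z')-2^{-j}\Big\}.
\]
The times $t_j$ increase to some $t^*$. If $t_j=t^*$ for some $j$, the sequence is eventually constant. Otherwise the $z_j$ define a continuous path $\y$ on $[0,t^*)$. Since $F(z_j)\ge F(z)$, it satisfies $|\y_s-S_{s-r}\y_r|\le C(s-r)^\vartheta$ for $t_0\le r<s<t^*$. For fixed $r$, the vector $S_{s-r}\y_r$ converges as $s\uparrow t^*$. Hence $\limsup_{s,s'\uparrow t^*}|\y_s-\y_{s'}|\le2C(t^*-r)^\vartheta$ for every $r$, and $\y$ has a limit at $t^*$.

In both cases $z_j$ converges to a point $z^*$ that extends every $z_j$. By upper semicontinuity, $F(z^*)\ge\lim_jF(z_j)\ge F(z)$. If $z'\succeq z^*$, then $F(z')\le F(z_{j+1})+2^{-j}$ for all $j$, so $F(z')\le F(z^*)$.

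(ii) A lower bound on $F(z_j)$ gives $\|\x^j-\x^{[t]}\|_{t_j}\le C(t_j-t)^\vartheta$, so $z_j\to z$. The last claim follows by upper semicontinuity.
\end{proof}

Let $t_1<T$ and $t_1<\bar t\le2T$. For $t<\bar t$ we put
\[
Y(t,\x):=S_{\bar t-t}\x_t,\qquad \bar b(t,\x,a):=S_{\bar t-t}b(t,\x,a),\qquad\bar\sigma(t,\x,a):=S_{\bar t-t}\sigma(t,\x,a).
\]
By \eqref{SDE}, $Y(s,X)$ is an $H$-valued It\^o process with drift $\bar b$ and diffusion $\bar\sigma$. Also,
\begin{equation}\label{Yhol}
|Y(s,\x)-Y(t,\x)|\le CN_s(\x)(s-t)^\vartheta,\qquad t_0\le t\le s\le t_1.
\end{equation}

\begin{Lemma}\label{l:test}
Let $\phi(t,y)$, $(t,y)\in\R\times H$, be the sum of a continuous quadratic polynomial and of a $C^2$ function of $(t,P_ny)$ that is constant outside a compact set. Then some $\varphi\in C^{1,2}_X(\Lambda)$ equals $\phi(t,Y(t,\x))$ for $t\le t_1$, and for these $t$
\[
\Lc^a\varphi=\partial_t\phi+\langle D\phi,\bar b\rangle+\tfrac12\tr[\bar\sigma\bar\sigma^*D^2\phi].
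\]
If $\rho$ is a penalization and $u-\rho-\varphi$ has a forward maximum at $z=(t,\x)$ with $t<t_1$, then $G(z,u(z),\Lc\varphi(z))\ge0$.
\end{Lemma}
\begin{proof}
Multiply $\phi(t,Y)$ by a smooth function of time that equals $1$ on $[0,t_1]$ and vanishes after some $t_2<\bar t$. It\^o's formula gives the decomposition and the growth bounds, so only equicontinuity needs proof. Let $s=\bar t-t_2$. For $t\le t_2$,
\[
\langle D\phi,\bar b\rangle=\langle S^*_{t_2-t}D\phi,S_sb\rangle,\qquad\bar\sigma=S_{t_2-t}P_mS_s\sigma+S_{t_2-t}Q_mS_s\sigma .
\]
The semigroup $S^*$ is strongly continuous, and $r\mapsto S_rP_m$ is norm continuous. Near a given point, the last term is uniformly small for large $m$, by Assumption~\ref{A:N}. Equicontinuity now follows from Assumption~\ref{A:N}(i).

At a forward maximum we have, for every control and every $\tau\ge t$,
\[
(u-\varphi)(\tau\wedge t_1,X)-(u-\varphi)(z)\le\rho(\tau\wedge t_1,X)-\rho(z).
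\]
By \eqref{pen} the right-hand side has nonpositive mean. Thus $\varphi\in\underline{\mathcal A}u(z)$, with $\Hs=t_1$.
\end{proof}

Next comes a version of the Crandall--Ishii lemma. Let $\hat z_1=(\hat t,\hat\x)$ and $\hat z_2=(\hat t,\hat\y)$ with $t_0\le\hat t<t_1$, and let $\psi\in C^2([\hat t,t_1]\times H)$. We put
\[
\Dc^a\psi:=\partial_t\psi+\langle D\psi,\Delta b\rangle+\tfrac12\tr[\Delta\sigma\Delta\sigma^*D^2\psi].
\]
Here $\Delta b:=\bar b(\hat z_1,a)-\bar b(\hat z_2,a)$, $\Delta\sigma:=\bar\sigma(\hat z_1,a)-\bar\sigma(\hat z_2,a)$, and the derivatives are evaluated at $(\hat t,Y(\hat t,\hat\x-\hat\y))$. Triples $(t,\x,\y)$ are regarded as points of the path space over $H\times H$.

\begin{Proposition}\label{pr:ishii}
Let $\rho$ be a penalization. Suppose that
\[
u(t,\x)-w(t,\y)-\rho(t,\x)-\rho(t,\y)-\psi\big(t,Y(t,\x-\y)\big),\qquad t\le t_1,
\]
has a forward maximum at $(\hat t,\hat\x,\hat\y)$. Then for every $\eps'>0$ there are $\lambda,\lambda'\in B_b(U)$ with
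\[
G(\hat z_2,w(\hat z_2),\lambda')\le G(\hat z_1,u(\hat z_1),\lambda),\qquad\lambda(a)-\lambda'(a)\le\Dc^a\psi+\eps'\quad\text{for all }a\in U.
\]
\end{Proposition}
\begin{proof}
\emph{Step 1: separating the high modes.} Put $(u_1,G_1)=(u,G)$ and $(u_2,G_2)=(-w,G^*)$. Let $\alpha,\mathsf p,\Xi$ be the values of $\partial_t\psi,D\psi,D^2\psi$ at the maximum. Fix $\eps\in(0,1)$ and set
\[
\Xi_n:=P_n(\Xi+2\eps I)P_n,\qquad\mathfrak q(\zeta):=\tfrac12\langle\Xi_n\zeta,\zeta\rangle .
\]
By Young's inequality there is $C_\eps\ge1$, independent of $n$, with
\[
\langle(\Xi+\eps I)\zeta,\zeta\rangle\le2\mathfrak q(\zeta)+C_\eps|Q_n\zeta|^2,\qquad\zeta\in H.
\]
Using \eqref{tail}, fix $n$ so that
\begin{equation}\label{choicen}
C_\eps|Q_n\bar\sigma(\hat z_i,a)|_2^2\le\eps,\qquad a\in U,\ i=1,2.
\end{equation}
On the extensions of $\hat z_i$, define $\zeta_i:=Y-Y(\hat z_i)$ and
\begin{gather*}
\varphi_1:=(\alpha+\eps)(t-\hat t)+\langle\mathsf p,\zeta_1\rangle+C_\eps|Q_n\zeta_1|^2,\qquad\varphi_2:=-\langle\mathsf p,\zeta_2\rangle+C_\eps|Q_n\zeta_2|^2,\\
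F_i:=u_i-\rho-\varphi_i-(u_i-\rho)(\hat z_i).
\end{gather*}
Then $F_i(\hat z_i)=0$, and Lemma~\ref{l:max} applies to $F_i$ because $p>\max(q,2)$. On $\{F_i\ge-3\}$ the function $N$ is bounded, so $|\zeta_i|\le C(t-\hat t)^\vartheta$ there by \eqref{Yhol}. After moving $t_1$ closer to $\hat t$, the hypothesis and Taylor's formula give
\begin{equation}\label{same}
F_1(t,\x)+F_2(t,\y)\le\mathfrak q\big(\zeta_1(t,\x)-\zeta_2(t,\y)\big)\qquad\text{if }F_1(t,\x),F_2(t,\y)\ge-3.
\end{equation}

\emph{Step 2: different times.} Let $c>0$ be a strict upper bound for $G_i(z,u_i(z),\Lc\varphi_i(z))$ on $\{F_i\ge-3\}$. Decrease $t_1$ again so that $c(t_1-\hat t)\le1$. We claim that if $F_i(t,\x)\ge-2$ and $t<s\le t_1$, then some $(s,\x')\succeq(t,\x)$ satisfies
\[
F_i(s,\x')\ge F_i(t,\x)-c(s-t).
\]
Apply Lemma~\ref{l:max}(i) to $(r,\y)\mapsto F_i(r,\y)+cr$ on times $r\le s$. The resulting forward maximum $z'$ satisfies $F_i(z')\ge-3$. If its time were less than $s$, Lemma~\ref{l:test} would give $G_i(z',u_i(z'),\Lc\varphi_i(z'))-c\ge0$, which is false. So its time is $s$, and the claim follows.

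Given two points, apply the claim to the earlier one and use \eqref{Yhol} and \eqref{same}. This yields
\begin{equation}\label{diff}
F_1(t,\x)+F_2(s,\y)\le\mathfrak q\big(\zeta_1(t,\x)-\zeta_2(s,\y)\big)+C|t-s|^\vartheta\qquad\text{if }F_1(t,\x),F_2(s,\y)\ge-2.
\end{equation}

\emph{Step 3: the finite-dimensional problem.} Let $\pi_i(t,\x):=(t,P_n\zeta_i(t,\x))$. On $[\hat t,t_1]\times P_nH$ define
\[
v_i(t,y):=\sup\Big\{\limsup_kF_i(z_k):\ z_k\succeq\hat z_i,\ \pi_i(z_k)\to(t,y)\Big\},\qquad\sup\emptyset:=-\infty .
\]
These functions are usc and bounded above, and their superlevel sets are compact. By Lemma~\ref{l:max}(ii), $v_i(\hat t,0)=0$. On $\mathcal O_i:=\{v_i\ge-1\}$ we have $|y|\le C(t-\hat t)^\vartheta$.

For $j\ge1$, let $(t_j,y_j,s_j,y_j')$ maximize over $\mathcal O_1\times\mathcal O_2$ the function
\[
v_1(t,y)+v_2(s,y')-\Theta_j,\qquad\Theta_j:=\mathfrak q(y-y')+\tfrac12j^2(t-s)^2+\eps(t-\hat t).
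\]
The maximum is nonnegative, so \eqref{diff} gives $\frac12j^2(t_j-s_j)^2+\eps(t_j-\hat t)\le C|t_j-s_j|^\vartheta$. Hence $t_j,s_j\to\hat t$ and $y_j,y_j'\to0$. The values $v_1(t_j,y_j)$ and $v_2(s_j,y_j')$ have nonpositive upper limits, and their sum is at least $\mathfrak q(y_j-y_j')\to0$. So both tend to $0$.

We now use \cite[Th.~3.2]{CIL}. It states that if $v_1,v_2$ are usc on locally compact subsets $\mathcal O_1,\mathcal O_2$ of Euclidean spaces, $\Theta$ is $C^2$, and $v_1+v_2-\Theta$ has a local maximum at a point where $D^2\Theta=\mathsf A$, then there are symmetric matrices $Z_i$ such that $(D_i\Theta,Z_i)$ lies in the closed superjet $\bar J^{2,+}_{\mathcal O_i}v_i$ at that point and
\[
-(\eps^{-1}+\|\mathsf A\|)I\le\operatorname{diag}(Z_1,Z_2)\le\mathsf A+\eps\mathsf A^2 .
\]
We apply it with the time variables $jt$ and $js$. Then $\mathsf A$ does not depend on $j$ and has no mixed time--space entries. The spatial blocks of $Z_1,Z_2$ are thus bounded in $j$. Along a subsequence they converge to matrices $X_1,X_2$ on $P_nH$ with
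\begin{equation}\label{matrix}
\langle X_1y,y\rangle+\langle X_2y',y'\rangle\le\big\langle(\Xi_n+2\eps\Xi_n^2)(y-y'),y-y'\big\rangle .
\end{equation}
The two time derivatives of $\Theta_j$ add up to $\eps$, and its spatial gradients at the maximum tend to $0$. By the definition of closed jets we obtain points $o_i^j\to(\hat t,0)$, with $v_i(o_i^j)\to0$, at which $v_i$ has ordinary superjets with the following properties. Their time components $\theta_i^j$ satisfy $\theta_1^j+\theta_2^j\to\eps$, their spatial gradients tend to $0$, and their spatial Hessians tend to $X_i$.

\emph{Step 4: back to paths.} Fix $i$ and a large $j$, so that $v_i(o_i^j)>-1$ and the time of $o_i^j$ is less than $t_1$. The superjet is then one relative to the whole domain of $v_i$. It is realized by a $C^2$ function $\phi$, constant outside a compact set, such that $v_i-\phi$ has a strict global maximum at $o_i^j$.

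Choose $z_k\succeq\hat z_i$ with $\pi_i(z_k)\to o_i^j$ and $F_i(z_k)\to v_i(o_i^j)$. Lemma~\ref{l:max}(i) gives forward maxima $z_k^*\succeq z_k$ of $F_i-\phi\circ\pi_i$ with
\[
(F_i-\phi\circ\pi_i)(z_k)\le(F_i-\phi\circ\pi_i)(z_k^*)\le(v_i-\phi)(\pi_i(z_k^*))\le(v_i-\phi)(o_i^j).
\]
By strictness and compactness, $\pi_i(z_k^*)\to o_i^j$ and $F_i(z_k^*)\to v_i(o_i^j)$. For large $k$, Lemma~\ref{l:test} applies at $z_k^*$ to the function $\varphi_i+\phi\circ\pi_i$.

Choose $k=k(j)$ large and call the resulting point $z_i^j$. Its time tends to $\hat t$ and $F_i(z_i^j)\to0$. By Lemma~\ref{l:max}(ii), $z_i^j\to\hat z_i$. Since $u_i$ and $-\rho$ are usc and their sum converges to its value at $\hat z_i$, also $u_i(z_i^j)\to u_i(\hat z_i)$. The viscosity inequality reads
\[
\theta_i^j+G_i\big(z_i^j,u_i(z_i^j),\mu_i^j\big)\ge0,
\]
where $\theta_i^j+\mu_i^j:=\Lc(\varphi_i+\phi\circ\pi_i)(z_i^j)$. By the equicontinuity established in Lemma~\ref{l:test}, $\mu_i^j$ converges uniformly on $U$ to
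\[
\mu_i(a):=\Lc^a\varphi_i(\hat z_i)+\tfrac12\tr\big[\bar\sigma\bar\sigma^*(\hat z_i,a)X_iP_n\big].
\]
Add the two inequalities and let $j\to\infty$. This gives the first assertion, with $\lambda=\mu_1+\eps$ and $\lambda'=-\mu_2$. By \eqref{choicen} and \eqref{matrix},
\[
\lambda(a)-\lambda'(a)\le\alpha+\langle\mathsf p,\Delta b\rangle+\tfrac12\tr\big[\Delta\sigma\Delta\sigma^*(\Xi_n+2\eps\Xi_n^2)\big]+4\eps\le\Dc^a\psi+C\sqrt\eps,
\]
with $C$ independent of $a$, $n$ and $\eps$. It remains to take $\eps$ small.
\end{proof}

The last ingredient is the gauge function. The point is that the constant $C_1$ below does not depend on the mesh.

\begin{Lemma}\label{l:gauge}
There is $C_1>0$ with the following property. For every $h=2^{-n}(T-t_0)$, $n\in\N$, there are a continuous $\Psi\colon\Lambda\to[0,\infty)$ with $\Psi(\cdot,0)=0$ and a function $g\ge0$ on $[t_0,T)$ with $\int_{t_0}^Tg\le C_1$ such that:
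\begin{enumerate}[(i)]
\item if $\x=\y$ on $[0,t_0]$ and $t\ge t_0$, then
\[
\|\x-\y\|_t^p\le C_1\Big(\Psi(t,\x-\y)+h^{\vartheta p}\big(N_t(\x)^p+N_t(\y)^p\big)\Big);
\]
\item for every $(\hat t,\hat\x,\hat\y)$ with $t_0\le\hat t<T$, there are $t_1,\bar t,\psi$ as above such that $g$ is smooth on $[\hat t,t_1]$, the identity $\Psi(t,\x-\y)=\psi(t,Y(t,\x-\y))$ holds on the extensions of $(\hat t,\hat\x,\hat\y)$ up to time $t_1$, and
\[
\Dc^a\psi\le g(\hat t)\,\|\hat\x-\hat\y\|_{\hat t}^p\qquad\text{for all }a\in U.
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $I=[l,r)$ range over the dyadic subintervals of $[t_0,T)$ of generations $0,\dots,n$. With $t_I:=(t\vee l)\wedge r$, put
\[
D_I(t,\z):=S_{r+h-t_I}\z_{t_I}-S_{r+h-l}\z_l,\qquad\theta_I(t):=|I|^{2\gamma-1}\int_l^{t_I}(r+h-s)^{-2\gamma}ds\le\frac1{1-2\gamma},
\]
and
\[
\Psi(t,\z):=\sum_I|I|^{-1}e^{-\theta_I(t)}|D_I(t,\z)|^p .
\]
All constants $C$ in this proof are independent of $n$.

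(i) Let $\z=\x-\y$, and let $s'\le t$ be a point of the grid $\{t_0,t_0+h,\dots\}$. The interval $[t_0,s')$ is a disjoint union of intervals $I$, at most one of each generation. Since $\z_{t_0}=0$, summing over them gives $S_h\z_{s'}=\sum S_{s'-r}D_I(t,\z)$. As $|D_I|^p\le C|I|\Psi$, we get $|S_h\z_{s'}|\le C\Psi(t,\z)^{1/p}$.

For $s\in[t_0+h,t]$, choose $s'$ with $h\le s-s'\le2h$. Then
\[
|\z_s|\le|S_{s-s'-h}S_h\z_{s'}|+(2h)^\vartheta\big(N_t(\x)+N_t(\y)\big).
\]
For $s\le t_0+h$ the last term alone bounds $|\z_s|$. This proves (i).

(ii) Let $r_*$ be the right endpoint of the smallest $I$ containing $\hat t$. Take $t_1\in(\hat t,r_*)$ and $\bar t=r_*+h$. Along extensions up to time $t_1$, the terms with $\hat t\notin I$ are constant. For $\hat t\in I$, $D_I(t,\z)$ is $S_{r-r_*}Y(t,\z)$ plus a constant vector. This defines a smooth $\psi$.

Fix $I\ni\hat t$. Write $D=|D_I(\hat t,\hat\x-\hat\y)|$ and $d=\|\hat\x-\hat\y\|_{\hat t}$, and let $\theta'=|I|^{2\gamma-1}(r+h-\hat t)^{-2\gamma}$ be the right derivative of $\theta_I$ at $\hat t$. By Assumption~\ref{A:SDE},
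\[
|S_{r-r_*}\Delta b|+|S_{r-r_*}\Delta\sigma|_2\le\nu:=M(r+h-\hat t)^{-\gamma}d .
\]
Since $r+h-\hat t\le2|I|$, we have $\nu\le C\theta'|I|^{2\vartheta}d$ and $\nu^2\le C\theta'(|I|^{2\vartheta}d)^2$. By Young's inequality, the contribution of $I$ to $\Dc^a\psi$ is at most
\[
|I|^{-1}e^{-\theta_I}\Big[-\theta'D^p+pD^{p-1}\nu+\tfrac{p(p-1)}2D^{p-2}\nu^2\Big]\le C\theta'|I|^{2\vartheta p-1}d^p .
\]
So we may take $g:=C\sum_I|I|^{2\vartheta p-1}\theta_I'$. Its integral is at most $C\sum_{k\ge0}2^{k}2^{-k(2\vartheta p-1)}$, which is finite because $\vartheta p>1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:comp}}]
Suppose that $c:=(u-w)(t_0,\x^0)>0$. Then $t_0<T$, and we use the preceding results with this $t_0$. Put $\kappa:=\exp(-2(L+1)T-2C_1^2)$. We choose five parameters, in this order.
\begin{itemize}
\item By Lemma~\ref{l:N}, take $\eta>0$ with $\eta\sup_\ba\E[N_T(X^{t_0,\x^0,\ba})^p]\le c/8$.
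\item Since $p>q$, there is $R$ such that $\kappa\eta(\|\x\|_t^p+\|\y\|_t^p)\le u(t,\x)-w(t,\y)$ implies $|u(t,\x)|+|w(t,\y)|\le R$.
\item By Assumption~\ref{A:G}(iii), take $\delta>0$ with $\kappa^{-1}\sup_\ba\E[\omega_{R,\delta}(X^{t_0,\x^0,\ba})]\le c/8$.
\item Take $\eps>0$ with $C_1\eps R/\kappa\le\delta^p$, and then $h=2^{-n}(T-t_0)$ with $h^{\vartheta p}\le\eps\eta$.
\end{itemize}
Let $\rho$ be the penalization given by $\Phi=\eta N_T^p+\kappa^{-1}\omega_{R,\delta}$, and let $\Psi,g$ be as in Lemma~\ref{l:gauge}. Set
\[
k(t):=\exp\Big(-2\int_{t_0}^t\big(L+1+C_1g(s)\big)ds\Big)\in[\kappa,1].
\]
On the extensions of $(t_0,\x^0,\x^0)$ consider
\[
F(t,\x,\y):=\frac{u(t,\x)-w(t,\y)}{k(t)}-\frac1\eps\Psi(t,\x-\y)-\rho(t,\x)-\rho(t,\y).
\]
We have $F(t_0,\x^0,\x^0)\ge c/2$. By Lemma~\ref{l:max}(i), applied in $H\times H$, $F$ has a forward maximum $(\hat t,\hat\x,\hat\y)$ with value $c_0>0$. Write $\hat z_1=(\hat t,\hat\x)$, $\hat z_2=(\hat t,\hat\y)$ and
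\[
\hat\rho:=\rho(\hat z_1)+\rho(\hat z_2),\qquad\Pi:=c_0+\eps^{-1}\Psi(\hat t,\hat\x-\hat\y)+\hat\rho,\qquad\Delta:=u(\hat z_1)-w(\hat z_2)=k(\hat t)\Pi .
\]
By \eqref{pen} and the choice of $R$, we have $|u(\hat z_1)|+|w(\hat z_2)|\le R$, hence $\Pi\le R/\kappa$. Lemma~\ref{l:gauge}(i) gives
\begin{equation}\label{close}
\|\hat\x-\hat\y\|_{\hat t}^p\le C_1\eps\Pi\le\delta^p .
\end{equation}
Let $\bar\omega$ be the infimum of $\omega_{R,\delta}$ over the paths that agree with $\hat\x$ on $[0,\hat t]$. Then
\begin{equation}\label{contra}
\bar\omega\le\kappa\rho(\hat z_1)<\kappa\Pi\le\Delta .
\end{equation}
If $\hat t=T$, then \eqref{close} gives $\Delta\le\xi(\hat\x)-\xi(\hat\y)\le\bar\omega$, contradicting \eqref{contra}.

So $\hat t<T$, and we take $t_1,\bar t,\psi$ from Lemma~\ref{l:gauge}(ii). By Lemma~\ref{l:max}(ii), applied to $-\rho$, we may decrease $t_1$ so that $\rho(t,\x)+\rho(t,\y)\ge\hat\rho-c_0/2$ on all extensions of $(\hat t,\hat\x,\hat\y)$ up to time $t_1$. Multiply the inequality $F\le c_0$ by $k(t)$ and use that $k$ decreases. On these extensions we obtain
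\[
u(t,\x)-w(t,\y)-k(\hat t)\big(\rho(t,\x)+\rho(t,\y)\big)-\tilde\psi\big(t,Y(t,\x-\y)\big)\le0,
\]
with equality at $(\hat t,\hat\x,\hat\y)$, where
\[
\tilde\psi:=k(t)\big(c_0+\eps^{-1}\psi\big)+\big(k(t)-k(\hat t)\big)\big(\hat\rho-c_0/2\big).
\]
Since $\Pi-c_0/2\ge\Pi/2$, Lemma~\ref{l:gauge}(ii) and \eqref{close} yield
\[
\Dc^a\tilde\psi=k'(\hat t)(\Pi-c_0/2)+\eps^{-1}k(\hat t)\Dc^a\psi\le-\big(L+1+C_1g(\hat t)\big)\Delta+C_1g(\hat t)\Delta=-(L+1)\Delta .
\]
Apply Proposition~\ref{pr:ishii} with the penalization $k(\hat t)\rho$. By \eqref{close} and non-anticipativity, $G(\hat z_1,u(\hat z_1),\lambda)-G(\hat z_2,u(\hat z_1),\lambda)\le\bar\omega$. Assumption~\ref{A:G}(i) then gives
\[
0\le G(\hat z_1,u(\hat z_1),\lambda)-G(\hat z_2,w(\hat z_2),\lambda')\le\bar\omega+L\Delta-(L+1)\Delta+\eps' .
\]
Letting $\eps'\downarrow0$ we again contradict \eqref{contra}.
\end{proof}

\begin{Remark}
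The viscosity property was used only through Lemma~\ref{l:test}. Theorem~\ref{th:comp} therefore remains true if one tests only with the explicit functions of that lemma and with deterministic localizing times.
\end{Remark}

\subsection{Existence and uniqueness of viscosity solutions}

\begin{Proposition}\label{pr:exist}
Under Assumptions~\ref{A:SDE} and~\ref{A:G}, equation \eqref{PPDE} has a viscosity solution $u$ with $u(T,\cdot)=\xi$ and $|u(t,\x)|\le C(1+\|\x\|_t^q)$.
\end{Proposition}
\begin{proof}
We construct $v=e^{-Lt}u$. Throughout, $X=X^{t,\x,\ba}$.

\emph{Step 1: setting.} For $\mu\in B_b(U)$ put
\[
g^\mu(t,\x,r,a):=e^{-Lt}\big[G(t,\x,e^{Lt}r,\mu)-\mu(a)\big]+Lr .
\]
This function is nondecreasing and $2L$-Lipschitz in $r$, and $g^0$ does not depend on $a$. Choosing $a$ almost maximizing $\mu-\nu$ in Assumption~\ref{A:G}(i), we see that
\begin{equation}\label{switch}
\text{for all }\mu,\nu\in B_b(U)\text{ and }\eps>0\text{ there is }a\in U\text{ with }g^\mu(\cdot,a)\le g^\nu(\cdot,a)+\eps .
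\end{equation}
For Borel $v$ with polynomial growth and $\tau\ge t$, put
\[
J^\mu_\tau[v](t,\x,\ba):=\E\Big[v(\tau,X)+\int_t^\tau g^\mu\big(r,X,v(r,X),\ba_r\big)dr\Big].
\]
We look for $v$ with $v(T,\cdot)=e^{-LT}\xi$ and
\begin{equation}\label{two}
\inf_\ba J^\mu_\tau[v](t,\x,\ba)\le v(t,\x)\le\sup_\ba J^\mu_\tau[v](t,\x,\ba)\qquad\text{for all }\mu,\ (t,\x)\text{ and }\tau\ge t.
\end{equation}

Let $\kappa=2L+1$, and choose $C_0$ so that $|\xi(\x)|$ and $|G(t,\x,0,0)|$ are at most $C_0(1+|\x|^q_\infty)$. The function
\[
B(t,\x):=C_0e^{\kappa(T-t)}\sup_\ba\E[1+|X|_\infty^q]
\]
is continuous, and $e^{LT}B(t,\x)\le C_0'(1+\|\x\|_t^q)$ for some $C_0'$. Define
\[
m(\x,\y):=|\xi(\x)-\xi(\y)|+C_0\big||\x|^q_\infty-|\y|^q_\infty\big|+\sup|G(t,\x,r,\lambda)-G(t,\y,r,\lambda)|,
\]
where the supremum is over all $t,\lambda$ and $|r|\le C_0'(1+|\x|_\infty^q+|\y|_\infty^q)$. Then $m$ is symmetric and lsc, with growth exponent $q$. With $X'=X^{t,\y,\ba}$, put
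\[
D(t,\x,\y):=e^{\kappa(T-t)}\sup_\ba\E[m(X,X')].
\]
For $|r|\le B(t,\x)$ we have
\begin{equation}\label{gB}
|g^0(t,\x,r)|\le\kappa B(t,\x),\qquad|g^\mu(t,\x,r,a)-g^\mu(t,\y,r,a)|\le D(t,\x,\y).
\end{equation}
Lemma~\ref{l:DPP}(iii), applied in $H$ and in $H\times H$, gives for every control
\begin{equation}\label{BD}
\begin{aligned}
\E\Big[B(s,X)+\int_t^s\kappa B(r,X)\,dr\Big]&\le B(t,\x),\\
\E\Big[D(s,X,X')+\int_t^s\kappa D(r,X,X')\,dr\Big]&\le D(t,\x,\y).
\end{aligned}
\end{equation}

\emph{Step 2: a continuity estimate.} For $\delta\in(0,1)$ put
\[
\rho_\delta(t,\x):=\sup_\ba\E\Big[\sup_{|\y-X|_\infty\le\delta}m(X,\y)\Big].
\]
By Assumption~\ref{A:G}(iii) and \eqref{mom}, $\rho_\delta\to0$ pointwise as $\delta\downarrow0$. Distinguishing whether $|X-X'|_\infty\le\delta$ or not, we find
\begin{equation}\label{Dest}
D(t,\x,\y)\le C\rho_\delta(t,\x)+C\delta^{-1}\|\x-\y\|_t(1+\|\x\|_t+\|\y\|_t)^q .
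\end{equation}
In particular, any $v$ satisfying
\begin{equation}\label{modulus}
|v(t,\x)-v(t,\y)|\le D(t,\x,\y)
\end{equation}
is continuous in $\x$. Suppose that, in addition, for $t\le s$,
\begin{equation}\label{rough}
\inf_\ba\E[v(s,X)]-C(s-t)(1+\|\x\|_t^q)\le v(t,\x)\le\sup_\ba\E[v(s,X)]+C(s-t)(1+\|\x\|_t^q).
\end{equation}
Then $|v(t,\x)-v(s,\y)|\le\sup_\ba\E[D(s,X,\y)]+C(s-t)(1+\|\x\|_t^q)$. Since $D$ is symmetric, we may use \eqref{Dest} with $\rho_\delta$ at either argument. Together with \eqref{incr} and $\E[\rho_\delta(s,X)]\le\rho_\delta(t,\x)$, this gives
\begin{multline}\label{reg}
|v(t,\x)-v(s,\y)|\le C\min\{\rho_\delta(t,\x),\rho_\delta(s,\y)\}\\
+C_\delta\big(\|\x^{[t]}-\y\|_s+(s-t)^{2\vartheta}\big)(1+\|\x\|_t+\|\y\|_s)^{q+1}.
\end{multline}
Hence \eqref{modulus} and \eqref{rough} imply that $v$ is continuous.

\emph{Step 3: Perron's method.} Let $\mathcal S$ be the set of usc functions $v$ such that $|v|\le B$, $v(T,\cdot)\ge e^{-LT}\xi$, \eqref{modulus} holds, and the left inequality in \eqref{two} holds for deterministic $\tau$. By \eqref{switch}, \eqref{gB} and \eqref{BD}, $B\in\mathcal S$. Let $v$ be the pointwise infimum of $\mathcal S$. Since $g^\mu$ is nondecreasing in $r$, $v\in\mathcal S$.

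Fix $\nu\in B_b(U)$ and $s\le T$. Let $\Phi=v(s,\cdot)$ if $s<T$, and $\Phi=e^{-LT}\xi$ if $s=T$. For $t\le s$ put
\[
V(t,\x):=\sup_\ba\E\Big[\Phi(X)+\int_t^sg^\nu\big(r,X,v(r,X),\ba_r\big)dr\Big].
\]
Let $\tilde v=v\wedge V$ for $t\le s$ and $\tilde v=v$ for $t>s$. We claim that $\tilde v\in\mathcal S$.

The terminal inequality is clear. By \eqref{gB} and \eqref{modulus}, the integrands along $X$ and $X'$ differ by at most $\kappa D(r,X,X')$. So \eqref{BD} shows that $V$, and hence $\tilde v$, satisfies \eqref{modulus}. By Lemma~\ref{l:DPP}(iii), $V$ satisfies \eqref{rough} up to time $s$, so it is continuous. When $s<T$ we have $V=v$ at time $s$, and it follows that $\tilde v$ is usc. A constant control with $g^0\le g^\nu(\cdot,a)+\eps$, together with \eqref{gB} and \eqref{BD}, shows that $V\ge-B$.

It remains to check the left inequality in \eqref{two} for $\tilde v$ and deterministic $\tau$. Where $\tilde v(t,\x)=v(t,\x)$, it follows from the one for $v$, because $\tilde v\le v$. This covers $s\le t<T$. Let $t\le\tau\le s$ and $\tilde v(t,\x)=V(t,\x)$. With the constant control $a$ from \eqref{switch}, Lemma~\ref{l:DPP}(iii) gives
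\[
V(t,\x)\ge\E\Big[V(\tau,X)+\int_t^\tau g^\nu\big(r,X,v(r,X),a\big)dr\Big]\ge J^\mu_\tau[\tilde v](t,\x,a)-\eps T .
\]
The case $t<s<\tau$ follows by combining the inequalities on $[t,s]$ and on $[s,\tau]$, using Lemma~\ref{l:DPP}(iii) with signs reversed. This proves the claim.

By minimality, $v\le V$. Taking $s=T$ gives $v(T,\cdot)=e^{-LT}\xi$. Since $s$ and $\nu$ are arbitrary, \eqref{two} holds for deterministic $\tau$. The case $\mu=0$ gives \eqref{rough}, so $v$ is continuous and satisfies \eqref{reg}.

\emph{Step 4: stopping times.} Take a grid of $[t,T]$ with mesh $h$, and let $\eps>0$. Using Lemma~\ref{l:DPP}(ii) at the successive grid points, we build a control under which $v(s,X)+\int_t^sg^\mu dr+\eps s$ is a submartingale along the grid. Optional sampling gives the right inequality in \eqref{two} for grid-valued $\tau$. The left one is symmetric.

For general $\tau$, let $\tau'$ be the first grid point with $\tau'\ge\tau$. By \eqref{reg}, with $t_0=t$ in the definition of $N$,
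\[
\E|v(\tau',X)-v(\tau,X)|\le C\E[\rho_\delta(\tau,X)]+C_\delta h^\vartheta\E[N_T(X)^{q+2}]\le C\rho_\delta(t,\x)+C_\delta' h^\vartheta,
\]
uniformly in $\ba$. The integral over $[\tau,\tau']$ contributes $O(h)$. Letting $h\to0$ and then $\delta\to0$ proves \eqref{two}.

\emph{Step 5: the viscosity property.} Put $u=e^{Lt}v$. Let $\varphi\in C^{1,2}_X(\Lambda)$, $\mu=\Lc\varphi(t,\x)$ and $\tau_h=(t+h)\wedge\Hs$. By \eqref{small} and the continuity of $u$, uniformly in $\ba$,
\begin{align*}
e^{Lt}\big(J^\mu_{\tau_h}[v]-v\big)(t,\x,\ba)&=\E[u(\tau_h,X)]-u(t,\x)-\E\int_t^{t+h}\mu(\ba_r)\,dr+hG(t,\x,u(t,\x),\mu)+o(h)\\
&=\E[(u-\varphi)(\tau_h,X)]-(u-\varphi)(t,\x)+hG(t,\x,u(t,\x),\mu)+o(h).
\end{align*}
If $\varphi\in\underline{\mathcal A}u(t,\x)$, take the supremum over $\ba$ and use \eqref{two} to get $G(t,\x,u(t,\x),\mu)\ge0$. If $\varphi\in\overline{\mathcal A}u(t,\x)$, take the infimum to get the opposite inequality.
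\end{proof}

Theorem~\ref{th:comp} and Proposition~\ref{pr:exist} together give the main result.

\begin{Theorem}\label{th:main}
Let Assumptions~\ref{A:SDE}, \ref{A:G} and~\ref{A:N} hold. Then PPDE \eqref{PPDE} has exactly one viscosity solution $u\in\cpol(\Lambda)$ with $u(T,\cdot)=\xi$. It satisfies $|u(t,\x)|\le C(1+\|\x\|_t^q)$.
\end{Theorem}

\begin{Corollary}\label{c:HJB}
In Theorem~\ref{th:main}, let $G(t,\x,r,\lambda)=\sup_a[\lambda(a)+\ell(t,\x,a)]$, where $\ell$ is Borel, $|\ell(t,\x,a)|\le C(1+\|\x\|_t^q)$, and $\{\ell(\cdot,\cdot,a)\}_a$ is equicontinuous. Then the unique solution is
\[
V(t,\x)=\sup_\ba\E\Big[\xi(X^{t,\x,\ba})+\int_t^T\ell(r,X^{t,\x,\ba},\ba_r)\,dr\Big].
\]
\end{Corollary}
\begin{proof}
Taking $\lambda$ large at a single point $a$ shows that $|\ell(t,\x,a)-\ell(t,\y,a)|\le m(\x,\y)$. So $V/(1+T)$ satisfies \eqref{modulus}, and it satisfies \eqref{rough} by Lemma~\ref{l:DPP}. By Steps~2 and~4 above, $V$ is continuous and $V(t,\x)=\sup_\ba\E[V(\tau_h,X)+\int_t^{\tau_h}\ell\,dr]$. With \eqref{small} this becomes
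\[
\sup_\ba\Big\{\E[(V-\varphi)(\tau_h,X)]-(V-\varphi)(t,\x)+\E\int_t^{t+h}\big(\Lc^{\ba_r}\varphi(t,\x)+\ell(t,\x,\ba_r)\big)dr\Big\}=o(h).
\]
Both viscosity inequalities follow, as in \cite[Prop.~6.9]{CFGRT}.
\end{proof}

\section{The Markovian case: a Bellman equation without uniqueness}\label{s:markov}

For the equation of \cite{CFGRT}, tangency in mean makes trace conditions unnecessary. One might expect the same for Bellman equations. We show that this is false, even with $A=0$ and a two-dimensional noise.

Let $H=\ell^2(\N;\R^2)$, with elements $x=(x^k)_{k\ge1}$, and let $K=\R^2$, with canonical basis $\mathsf e_1,\mathsf e_2$. Let $\iota_k\colon\R^2\to H$ be the inclusion as $k$-th coordinate. Take $A=0$, $b=0$, $U=\N\times\{0,1,2\}$ and, for $i=1,2$,
\[
\sigma(k,0)=\iota_k,\qquad\ell(k,0)=0,\qquad\sigma(k,i)=\sqrt2\,\langle\cdot,\mathsf e_i\rangle\,\iota_k\mathsf e_i,\qquad\ell(k,i)=-L .
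\]
The Bellman equation $-\sup_a[\Lc^au+\ell(a)]=0$ reads
\begin{equation}\label{HJBex}
-\partial_tu-\sup_{k\ge1}\max\Big\{\tfrac12\big(\partial^2_{k,1}u+\partial^2_{k,2}u\big),\ \partial^2_{k,1}u-L,\ \partial^2_{k,2}u-L\Big\}=0 .
\end{equation}

\begin{Theorem}\label{th:bellman}
There are $L,c_*>0$ and a function $f\colon H\to\R$ with Lipschitz gradient such that
\[
u_c(t,\x):=f(\x_t)+c(T-t)
\]
is a viscosity solution of \eqref{HJBex} for every $c\in[0,c_*]$. All the hypotheses of Theorem~\ref{th:main} hold, except \eqref{tail}.
\end{Theorem}
\begin{proof}
Let $\chi\in C_c^\infty(\R^2)$ equal $1$ on $\{|y|\le2\}$. Let $\beta$ be smooth and convex, with $\beta=0$ on $[0,1]$ and $\beta''=1$ on $[2,\infty)$. For large $C$ the function
\[
g(y):=\chi(y)(y_1^4-6y_1^2y_2^2+y_2^4)-C\beta(|y|)
\]
is superharmonic, because the polynomial is harmonic. Its Hessian is bounded by some $L$, and $g(r\mathsf e_i)=r^4$ for $|r|\le1$. If $Z$ is a standard normal variable, then $\E g(\sqrt{2\theta}Z\mathsf e_i)=12\theta^2+o(\theta^2)$ as $\theta\downarrow0$. Fix $\theta>0$ such that
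\[
c_*:=\min_{i=1,2}\theta^{-1}\E g(\sqrt{2\theta}Z\mathsf e_i)>0,
\]
and put $f(x):=\sum_kk^{-1}g(\sqrt k\,x^k)$. Since $g$ and $Dg$ vanish at $0$, the series converges and $Df$ is Lipschitz. The last assertion of the theorem is then clear.

\emph{Supersolution property.} Under the constant control $(k,0)$, the process $f(X_s)$ has drift $\frac12\Delta g\le0$. Under $(k,i)$, $i=1,2$, it has drift $\partial_{ii}g\le L$. By \eqref{small}, every $\varphi\in\overline{\mathcal A}u_c(t,\x)$ therefore satisfies $\Lc^a\varphi(t,\x)+\ell(a)\le-c\le0$ for all $a$.

\emph{Subsolution property.} We first show that every $\varphi\in C^{1,2}_X(\Lambda)$ satisfies
\begin{equation}\label{affine}
\Lc^{(k,0)}\varphi=\tfrac12\big(\Lc^{(k,1)}\varphi+\Lc^{(k,2)}\varphi\big).
\end{equation}
Let $\ba^n$ alternate between $(k,1)$ and $(k,2)$ on time intervals of length $1/n$. Then $X^{t,\x,\ba^n}$ converges in law on $\W$, with bounded moments, to $X=X^{t,\x,(k,0)}$. The indicators of $\{\ba^n=(k,i)\}$ converge weakly to $1/2$ in $L^2(t,T)$. Passing to the limit in the It\^o decomposition of $\varphi$ gives
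\[
\E[\varphi(s,X)]-\varphi(t,\x)=\E\int_t^s\tfrac12\big(\Lc^{(k,1)}\varphi+\Lc^{(k,2)}\varphi\big)(r,X)\,dr .
\]
Dividing by $s-t$ and letting $s\downarrow t$ proves \eqref{affine}.

Now let $\varphi\in\underline{\mathcal A}u_c(t,\x)$. Since $\sum_k|\x_t^k|^2<\infty$ and $\sum_k1/k=\infty$, we have $\sqrt k\,\x_t^k\to0$ along a subsequence. Along it, use the constant control $(k,i)$ with $i\in\{1,2\}$, and take $h=\theta/k$. Because $k\E[t+h-\tau_h]\to0$, the variable $\sqrt k\,X^k_{\tau_h}$ differs by $o(1)$ in $L^2$ from one distributed as $\sqrt{2\theta}Z\mathsf e_i$. Hence
\[
h^{-1}\big(\E[u_c(\tau_h,X)]-u_c(t,\x)\big)\longrightarrow\theta^{-1}\E g(\sqrt{2\theta}Z\mathsf e_i)-c\ge0 .
\]
By tangency and \eqref{small}, $\liminf\Lc^{(k,i)}\varphi(t,\x)\ge0$ along the subsequence, for $i=1,2$. By \eqref{affine} the same holds for $i=0$. As $\ell(k,0)=0$, we conclude that $\sup_a[\Lc^a\varphi(t,\x)+\ell(a)]\ge0$.
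\end{proof}

\section{On the necessity of the assumptions}\label{s:nec}

The previous example is not an accident. Any failure of \eqref{tail} destroys comparison for some Isaacs equation.

\begin{Theorem}\label{th:nec}
Let $A,b,\sigma$ satisfy Assumptions~\ref{A:SDE} and~\ref{A:N}(i). The conclusion of Theorem~\ref{th:comp} holds for all $(G,\xi)$ satisfying Assumption~\ref{A:G} if and only if \eqref{tail} holds. If \eqref{tail} fails, comparison fails already for continuous functions and $\xi=0$.
\end{Theorem}
\begin{proof}
Sufficiency is Theorem~\ref{th:comp}. Assume that \eqref{tail} fails at $z_0=(t_0,\x^0)$ for some value of $s$. By equicontinuity it fails near $z_0$, so we may take $t_0<T$. It also fails for every smaller value of $s$, because $|Q_nS_rP_m|\to0$ as $n\to\infty$. So there are $s\in(0,T-t_0)$, $c>0$ and controls $a_j'\in U$ such that
\[
|Q_jS_s\Sigma_j|_2\ge c\quad\text{for all }j,\qquad\text{where }\Sigma_j:=S_s\sigma(z_0,a_j').
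\]

\emph{Step 1: choice of blocks.} Along a subsequence, $\Sigma_j\Sigma_j^*$ converges in the weak operator topology to a trace-class operator $\Gamma\ge0$. For a finite-rank projection $\pi$, the strong continuity of $S^*$ gives $|\pi S_r\Sigma_j|_2\to|\pi S_r\Gamma^{1/2}|_2$, uniformly in $r\in[0,s]$. For each $n$,
\[
c\le|Q_jS_{s-r}P_n|\,|S_r\Sigma_j|_2+C|Q_nS_r\Sigma_j|_2,
\]
and the first term on the right tends to $0$ as $j\to\infty$, uniformly in $r$. So there is $c_0>0$, independent of $n$, with $|Q_nS_r\Sigma_j|_2^2\ge3c_0$ for all $r\in[0,s]$ and all large $j$.

Given $\eps>0$, let $n_0$ be so large that $Q:=Q_{n_0}$ satisfies $\sup_{r\le s}|QS_r\Gamma^{1/2}|_2^2\le\eps/4$. Given $n_{k-1}$, choose first $j$ and then $n_k>n_{k-1}$ so that, for all $r\in[0,s]$,
\[
|(P_{n_{k-1}}-P_{n_0})S_r\Sigma_j|_2^2\le\frac\eps2,\qquad|Q_{n_{k-1}}S_r\Sigma_j|_2^2\ge3c_0,\qquad|Q_{n_k}S_r\Sigma_j|_2^2\le\frac\eps2\wedge c_0 .
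\]
Put $a_k:=a_j'$ and $\pi_k:=P_{n_k}-P_{n_{k-1}}$.

Let $\bar t=t_0+3s/2$, $Y(t,\x)=S_{(\bar t-t)^+}\x_t$ and $d(z)=\sup_a|S_s(\sigma(z,a)-\sigma(z_0,a))|_2$. The function $d$ is continuous, Lipschitz in the path, and vanishes at $z_0$. For $z=(t,\x)$ with $|t-t_0|<s/2$, the operator $\bar\sigma=S_{\bar t-t}\sigma$ satisfies
\begin{equation}\label{blocks}
|\pi_k\bar\sigma(z,a_k)|_2^2\ge c_0-Cd(z)^2,\qquad|(Q-\pi_k)\bar\sigma(z,a_k)|_2^2\le2\eps+Cd(z)^2 .
\end{equation}

\emph{Step 2: a function with two growth rates.} Let $g\colon[0,\infty)\to[0,2]$ be smooth, with $g(r)=r$ on $[0,1]$ and $g$ constant on $[2,\infty)$. Put
\[
f_k(y):=k^{-1}g(k|\pi_ky|^2),\qquad f:=\sum_{k\ge1}f_k .
\]
Then $Df_k(y)\in\pi_kH$, $|Df_k(y)|\le C|\pi_ky|$ and $-C\pi_k\le D^2f_k\le C\pi_k$. In particular $f$ has a Lipschitz gradient. Define
\[
e(t,\x):=C_*\big(\eps+d(t,\x)^2+|QY(t,\x)|(1+\|\x\|_t)\big),
\]
where $C_*$ is a large constant independent of $\eps$ and $n_0$. We fix $\eps$ small and $n_0$ large, so that $3e(z_0)<c_0$.

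Let $z=(t,\x)$ with $|t-t_0|<s/2$, and let $\Hs>t$ and $\theta>0$. Take $X=X^{t,\x,a_k}$ and $h=\theta/k$, and let $k\to\infty$. For a function $\phi$ on $H$ write $[\phi]:=\E[\phi(Y(\tau_h,X))]-\phi(Y(z))$. It\^o's formula for the partial sums of $f-f_k$, together with \eqref{blocks} and \eqref{small}, gives $|[f-f_k]|\le he(z)+o(h)$. Since $0\le f_k\le2/k=2h/\theta$,
\begin{equation}\label{up}
[f]\le h\big(e(z)+2/\theta\big)+o(h).
\end{equation}
On the other hand, $k|\pi_kY(z)|^2\to0$ along a subsequence, because $\sum_k|\pi_kY(z)|^2<\infty$. Along it, $\pi_kY(\tau_h,X)$ differs from $\int_t^{\tau_h}\pi_k\bar\sigma\,dW$ by $o(\sqrt h)$ in $L^4$. This integral has second moment at least $h(c_0-e(z))+o(h)$ and fourth moment at most $C_zh^2$. Since $g(r)\ge r-r^2$, along the subsequence
\begin{equation}\label{low}
[f]\ge h\big(c_0-2e(z)-C_z\theta\big)+o(h).
\end{equation}

\emph{Step 3: conclusion.} Let $\chi\ge0$ be a smooth function of time with $\chi(t_0)>0$ and compact support in $(t_0-s/2,t_0+s/2)$. Define
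\begin{gather*}
G(t,\x,r,\lambda):=\limsup_{k\to\infty}\lambda(a_k)-\chi'(t)f(Y(t,\x))-\chi(t)e(t,\x),\qquad w(t,\x):=\chi(t)f(Y(t,\x)),\\
V(t,\x):=\inf_\ba\E\int_t^T\chi(r)\big(c_0-3e(r,X^{t,\x,\ba})\big)dr,\qquad u:=w+V .
\end{gather*}
The functions $e$ and $f\circ Y$ are continuous and locally Lipschitz in the path, with Lipschitz constants of linear growth. So $(G,0)$ satisfies Assumption~\ref{A:G}, and $u,w\in\cpol(\Lambda)$ by Proposition~\ref{pr:SDE}. Both vanish at time $T$. Since $3e(z_0)<c_0$, we can take the support of $\chi$ so small that $V(z_0)>0$, that is, $u(z_0)>w(z_0)$.

In the setting of Step 2, at any $z=(t,\x)$ with $t<T$,
\[
\E[w(\tau_h,X)]-w(z)=\chi(t)[f]+h\chi'(t)f(Y(z))+o(h),
\]
and Lemma~\ref{l:DPP}(iii), applied to $-V$, gives
\[
\E[V(\tau_h,X)]-V(z)\ge-h\chi(t)\big(c_0-3e(z)\big)+o(h).
\]
For a test function, \eqref{small} gives $\E[\varphi(\tau_h,X)]-\varphi(z)=h\Lc^{a_k}\varphi(z)+o(h)$. If $\varphi\in\overline{\mathcal A}w(z)$, use \eqref{up} and let $\theta\to\infty$ to obtain $G(z,w(z),\Lc\varphi(z))\le0$. If $\varphi\in\underline{\mathcal A}u(z)$, use \eqref{low} and let $\theta\to0$ to obtain $G(z,u(z),\Lc\varphi(z))\ge0$. So $u$ is a subsolution and $w$ is a supersolution, and comparison fails.
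\end{proof}

\begin{Remark}\label{rem:hyp}
Neither of the two regularity hypotheses that we added to those of \cite[Sec.~6]{CFGRT} can be removed from Theorem~\ref{th:main}. In both examples $A=0$, $\sigma=0$ and $G=\sup_U\lambda$.

(1) \emph{Without Assumption~\ref{A:N}(i), uniqueness can fail.} Let $E\subset[0,T]$ be a Borel set such that $E$ and its complement meet every interval in positive measure. Take $H=\R$, $U=\{0,1\}$, $b(t,\x,a)=a\mathbf 1_E(t)$ and $\xi(\x)=\x_T$. The controls $0$ and $\mathbf 1_{E^c}$ produce the same trajectory. By continuity, $\Lc^0\varphi=\Lc^1\varphi$ for every $\varphi\in C^{1,2}_X(\Lambda)$. Each of the functions $\x_t$ and $\x_t+|E\cap[t,T]|$ is constant along the trajectories of one constant control. Hence both are viscosity solutions.

(2) \emph{Without Assumption~\ref{A:G}(iii), existence can fail.} Let $\dim H=\infty$ and $T=2$, let $U$ be the closed unit ball of $H$, and let $b=a$. Put
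\[
\xi_k(\x):=\big(1-k|\x_T-(1+1/k)e_k|\big)^+,\qquad\xi:=\sum_{k\ge2}\xi_k .
\]
Then $\xi$ is continuous, $0\le\xi\le1$, and $\xi=0$ when $|\x_T|\le1$. Suppose that $u$ is a viscosity solution with $u(T,\cdot)=\xi$. Apply Theorem~\ref{th:comp} and Corollary~\ref{c:HJB} to the Lipschitz data $\xi_k\le\xi$ and $\eps^{-1}(|\x_T|-1+\eps)^+\ge\xi$. They give $u(t,0)\ge1$ for $t<1$ and $u(t,0)\le0$ for $t>1$, which contradicts the continuity of $u$. The value function of this example is discontinuous, so some uniformity of this kind is also needed in \cite[Prop.~6.5]{CFGRT}.
\end{Remark}

\appendix
\section*{Appendix}

\begin{proof}[\textbf{Proof of Proposition~\ref{pr:SDE}}]
It suffices to treat $2\vartheta p>1$. Let $\beta,\Sigma,\kappa$ be predictable processes with $|S_s\beta_l|+|S_s\Sigma_l|_2\le s^{-\gamma}\kappa_l$ for all $s\in(0,T]$, and with $\E\int_0^T\kappa_l^p\,dl<\infty$. Then the convolution below has a continuous version, and
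\[
\E\sup_{r\le s\le r+h}\Big|\int_r^sS_{s-l}(\beta_l\,dl+\Sigma_l\,dW_l)\Big|^p\le Ch^{2\vartheta p-1}\,\E\int_r^{r+h}\kappa_l^p\,dl .
\]
For the drift this is H\"older's inequality. For the stochastic integral it follows from the factorization method \cite[Sec.~5.3]{DPZ}, with an exponent in $(1/p,2\vartheta)$, and from the Burkholder--Davis--Gundy and Young inequalities.

This bound makes the right-hand side of \eqref{SDE} a contraction in $L^p(\Omega;\W)$ on time intervals whose length does not depend on $\ba$. Existence, uniqueness, the flow property and \eqref{mom} follow, also for random initial paths; compare \cite[Th.~6.3]{CFGRT}. The same bound gives \eqref{incr}. For $t\le s$, the flow property gives
\[
\E|X^{t,\x,\ba}-X^{s,\y,\ba}|_\infty^p\le C\,\E\|X^{t,\x,\ba}-\y\|_s^p\le C\|\x^{[t]}-\y\|_s^p+C(s-t)^{2\vartheta p}(1+\|\x\|_t)^p,
\]
which proves the last assertion.
\end{proof}

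\begin{proof}[\textbf{Proof of Lemma~\ref{l:DPP}}]
Let $J(t,\x,\ba)$ be the expectation in the definition of $V$. By Proposition~\ref{pr:SDE} and Fatou's lemma, $J(\cdot,\cdot,\ba)$ is lsc, and hence so is $V$.

Let $\Uc^s$ be the set of controls depending only on the increments of $W$ after time $s$. Up to null sets, a control $\ba$ is a predictable functional of $W$. Freezing the path of $W$ on $[0,s]$ at its value in $\omega$ gives a control $\ba^\omega\in\Uc^s$. By independence of the increments, the flow property and pathwise uniqueness, the conditional expectation in (i) equals $J(s,X(\omega),\ba^\omega)$ for almost every $\omega$. This is the usual pseudo-Markov property; see \cite[Sec.~2.3]{FGS} and \cite{CTT}. It proves (i). Taking $t=s$, it also shows that $V(s,\cdot)=\sup_{\ba\in\Uc^s}J(s,\cdot,\ba)$.

Since $\W$ is separable and each $J(s,\cdot,\ba)$ is lsc, the last supremum can be restricted to a sequence $\ba^k\in\Uc^s$. After time $s$, use $\ba^k$ for the first $k$ such that $J(s,X,\ba^k)$ exceeds the level required in (ii). This index is $\mathcal F_s$-measurable, and (ii) follows.

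The identity in (iii) follows from (i) and (ii). Applying (i) with terminal reward $V(s,\cdot)$ shows that $V(\cdot,X)+\int_t^\cdot f\,dr$ is a supermartingale whenever $V(t,\x)<\infty$. This gives the inequality in (iii) for stopping times with finitely many values. The general case follows by approximation from above, lower semicontinuity and Fatou's lemma.
\end{proof}

\end{document}
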